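\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Smooth 3-Sasakian quotients and rank]
{Smooth 3-Sasakian quotients and the rank of the group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be the 3-Sasakian quotient of a sphere by a compact Lie group $G$
acting freely on the zero set of the moment map. If $\dim S\ge 27$, then $G$
has rank at most one. This classifies the isolated singularities of linear
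hyperk\"ahler quotients in complex dimension at least $14$. The statement
fails in dimension $19$, where we construct infinitely many 3-Sasakian
manifolds with $b_2=2$.
\end{abstract}
\maketitle

\section{Introduction}

A 3-Sasakian manifold is a Riemannian $(4n-1)$-manifold whose metric cone is
hyperk\"ahler. A compact one is Einstein and fibers over a positive
quaternionic K\"ahler orbifold. Unless it is the round sphere, the vertex of
its cone is an isolated symplectic singularity in the sense of Beauville
\cite{Be}. When the base is a manifold, $b_2\le 1$ by LeBrun and Salamon
\cite{LS}, and the recent preprints \cite{OA,HLW} show that the base is a
symmetric space.

The main source of further examples is reduction. Let a compact Lie group $G$
act on $V=\HH^d$ through $Sp(d)$, let $\mu:V\to\g^*\otimes\R^3$ be the
quadratic moment map, and put
$$N=\mu^{-1}(0)\cap S^{4d-1}.$$
We call $S=N/G$ a \emph{smooth quotient} if $N$ is nonempty and all its
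isotropy groups are conjugate. Then $S$ is a 3-Sasakian manifold
\cite{BGM1,DS1}. The problem treated here is the following.

\smallskip
{\it For which groups $G$ and representations $V$ is the quotient smooth?}
\smallskip

This is the case of linear hyperk\"ahler quotients in Beauville's problem of
classifying isolated symplectic singularities.

Earlier answers concern particular groups. Circles give smooth quotients in
every dimension $4n-1$ \cite{BGM1} (see also \cite{Na}), and tori of every rank
do so in dimension $7$ \cite{BGMR}. Boyer, Galicki and Mann showed that tori of
rank at least two give none above dimension $15$ (\cite{BGM2},
\cite[\S7.6]{BG}). Boyer, Galicki and Piccinni \cite{BGP} found smooth quotients
by $Sp(1)\times U(1)$ in dimensions $11$ and $15$. Hanany, Kumaran, Liu and
Schedler \cite{HKLS} recently treated $G=Sp(1)$, where there are three infinite
series besides the homogeneous one. For other classes of isolated symplectic
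singularities, see \cite{LL} for those with a symplectic resolution, and
\cite{BLSS} for a classification of quiver Coulomb branches that rests on a
conjecture.

We solve the problem for all groups and all representations in dimension at
least $27$.

\begin{thm}\label{main}
Let $S$ be a smooth quotient of dimension $4n-1\ge 27$. Then the universal
cover of $S$ is one of the following, and all of these occur.

\noindent {\rm(a)} The round sphere.

\noindent {\rm(b)} The quotient by $U(1)$ acting on $\HH^{n+1}$ with pairwise
coprime positive weights.

\noindent {\rm(c)} The quotient by $Sp(1)$ acting on
$\Sym^k\C^2\oplus(\C^2)^{m}$, where $k\in\{1,3,5,7\}$ and
$m=n+3-\frac{k+1}2$.

\noindent In particular $b_2(S)\le1$, and equality is possible only in case
{\rm(b)}.
\end{thm}

The families (b) and (c) are those of \cite{BGM1} and \cite{HKLS}. The new
assertion is that no other group contributes. It comes from a bound on the
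rank.

\begin{thm}\label{rank}
Let $G$ be a compact connected Lie group of rank at least two, acting freely on
$N\neq\emptyset$. Then $\dim N/G\le 23$. If $G$ has no direct factor $Sp(k)$
with $k\ge1$, then $\dim N/G\le 15$.
\end{thm}

In algebraic terms Theorem \ref{main} reads as follows.

\begin{cor}\label{alg}
Let $V$ be a symplectic representation of a complex reductive group $G_\C$,
with moment map $\mu_\C$, and give $X=\mu_\C^{-1}(0)/\!/G_\C$ its reduced
structure. Suppose that $X\setminus\{0\}$ is smooth and connected, of dimension
at least $14$. Then $X\setminus\{0\}$ is the quotient of the punctured cone over
one of the manifolds {\rm(a)--(c)} by a free action of a finite group.
\end{cor}

The method comes from Fang's work \cite{Fa} on the symmetry rank of positive
quaternionic K\"ahler manifolds. There, Battaglia's Morse theory of the moment
map \cite{Ba} shows that fixed components away from the zero set have at most
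half the dimension. So large fixed sets lie in the zero set, the zero set
controls $\pi_2$, and an induction along fixed sets of subtori exploits the
rank. We apply this scheme to the group by which one divides. A half-dimension
bound shows that a fixed subspace meets $N$ once its quaternionic dimension
exceeds the dimension of the centralizer. An induction along elementary abelian
$3$-subgroups then produces such a subspace, contradicting freeness.

Counting weights modulo a prime is familiar from \cite{BGM2,Wi}, and for a
torus our count is the usual shortening and averaging argument for linear
codes. What handles arbitrary $G$ is that the induction still works when the
roots are counted as weights of multiplicity $-1$.

The bound $15$ in Theorem \ref{rank} is attained by tori \cite{BGM2}. The
exception for symplectic factors is necessary.

\begin{thm}\label{ex}
There are infinitely many pairwise non-homeomorphic compact simply connected
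3-Sasakian manifolds of dimension $19$ with $\pi_2=\Z^2$. They are quotients of
$S^{39}$ by $Sp(1)\times T^2$, acting freely on $N$.
\end{thm}

Thus the Boyer--Galicki--Mann bound $b_2\le1$ for toral quotients of dimension
at least $19$ does not hold for all 3-Sasakian manifolds. We know of no earlier
example with $b_2>1$ above dimension $15$.

Theorems \ref{rank} and \ref{ex} leave undecided whether a group of rank at
least two occurs in dimension $23$. We expect that none does.

\begin{con}
Under the hypotheses of Theorem \ref{rank}, $\dim N/G\le19$.
\end{con}

We prove this only when $G$ has no symplectic direct factor, or is
$Sp(1)\times T^r$ (Proposition \ref{sp1}).

\section{Preliminaries}

Here we fix notation and state the known theorems that we use.

Let $\omega_1,\omega_2,\omega_3$ be the K\"ahler forms of $V=\HH^d$. The
components of $\mu$ are given by
$$\langle\mu_a(v),\xi\rangle=\tfrac12\,\omega_a(\xi v,v),\qquad \xi\in\g .$$
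We identify $\g^*$ with $\g$ by an invariant inner product.

\begin{thm}[\cite{HKLR,BGM1}]\label{red}
If $G$ acts freely on $N\ne\emptyset$, then $0$ is a regular value of $\mu$ on
$S^{4d-1}$, and $N/G$ is a 3-Sasakian manifold of dimension $4n-1$, where
$n=d-\dim G$.
\end{thm}

With its first complex structure, $V$ is a complex vector space of dimension
$2d$. The complexification $G_\C$ preserves the symplectic form
$\omega_\C=\omega_2+i\omega_3$ and has moment map $\mu_\C=\mu_2+i\mu_3$. Put
$$Z=\mu_\C^{-1}(0),\qquad Y=\{v\in Z:\ 0\in\overline{G_\C v}\}.$$
Both are closed $G_\C$-invariant algebraic cones.

\begin{thm}[\cite{KN,Ne}; see \cite{Sc}]\label{flow}
\ 

\noindent{\rm(i)} Every $G_\C$-orbit closure meets $\mu_1^{-1}(0)$ in exactly
one $G$-orbit. If $\mu_1(v)=0$, then $G_\C v$ is closed and the stabilizer of
$v$ in $G_\C$ is the complexification of $G_v$.

\noindent{\rm(ii)} The gradient flow of $-\|\mu_1\|^2$ defines a deformation
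retraction of $V$ onto $\mu_1^{-1}(0)$, during which each point stays in its
$G_\C$-orbit closure.
\end{thm}

It follows that $Z\setminus Y$ deformation retracts onto
$\mu^{-1}(0)\setminus\{0\}$. Hence
\begin{equation}\label{ret}
Z\setminus Y\simeq N .
\end{equation}

\begin{thm}[\cite{HL}; see also \cite{Ey}]\label{depth}
Let $Z'$ be a complex algebraic local complete intersection of pure dimension,
and let $Y'$ be a closed algebraic subset of codimension at least $c$. Then the
pair $(Z',Z'\setminus Y')$ is $(c-1)$-connected.
\end{thm}

The next theorem is needed only for Corollary \ref{alg}.

\begin{thm}[\cite{DS1,Ma}]\label{leaves}
The connected components of the orbit type sets of
$\mu^{-1}(0)/G=Z/\!/G_\C$ form a complex analytic stratification. The strata
are holomorphic symplectic manifolds, and they are the symplectic leaves of the
natural Poisson structure.
\end{thm}

Suppose now that $G$ is connected. Let $T$ be a maximal torus, $\rho$ its
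dimension, $\Lambda$ its character lattice, and $\Phi\subset\Lambda$ the set of
all roots. Under $T$, the space $V$ splits into $d$ quaternionic lines, with
complex weights $\pm w_1,\dots,\pm w_d$. We call $w_1,\dots,w_d$ \emph{the
weights}. They are taken up to sign and counted with multiplicity. The moment
map of $T$ is $\sum_i w_i\otimes\nu(v_i)$, where $\nu:\HH\to\R^3$ is the Hopf
map, which vanishes only at $0$. Therefore
\begin{equation}\label{dep}
\text{if $v\in N$, the weights $w_i$ with $v_i\ne0$ are linearly dependent.}
\end{equation}

For a subgroup $L\subset\Lambda$ define
$$h(L)=\#\{i: w_i\in L\}-\#(\Phi\cap L).$$
Since $\dim G=\rho+\#\Phi$, we have $h(\Lambda)=\rho+n$, where $n=d-\dim G$.

\section{The zero set and fixed subspaces}

\noindent{\bf a. The zero set}
\medskip

The set $Y$ consists of the points of $Z$ that flow to the origin. The
following bound plays the role of the half-dimension bound in \cite{Ba,Fa}. It
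is of the same kind as the isotropy theorems for nilpotent varieties in
\cite{Lu,Gi}.

\begin{lem}\label{half}
For every compact group $G$ acting on $V$ through $Sp(d)$, we have
$\dim_\C Y\le d$.
\end{lem}

\begin{proof}
Neither $Z$ nor $Y$ changes if $G$ is replaced by its identity component, so we
take $G$ connected. For a cocharacter $\lambda$ of $T$, let $V_\lambda$ be the
sum of the weight spaces on which $\lambda$ is positive. There are finitely
many such subspaces. Each is isotropic, because $\lambda$ preserves
$\omega_\C$. By the Hilbert--Mumford criterion, $Y$ is the union of the sets
$G_\C\cdot C$, where $C$ runs over the irreducible components of the varieties
$Z\cap V_\lambda$.

The dimension of $G_\C\cdot C$ is the generic rank of the action map
$G_\C\times C_{\rm reg}\to V$. The image of its differential at $(g,v)$ is $gW$,
where
$$W=\g_\C v+T_vC .$$
Both $G_\C v$ and $C$ lie in $Z$, so $d\mu_\C$ vanishes on $W$. Hence
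$\omega_\C(\xi v,u)=\langle d\mu_\C(u),\xi\rangle=0$ for all $\xi\in\g_\C$ and
$u\in W$. Also $\omega_\C$ vanishes on $T_vC\subset V_\lambda$. So $W$ is
isotropic, and $\dim W\le d$.
\end{proof}

\begin{lem}\label{nonempty}
If $d>\dim G$, then $N\neq\emptyset$.
\end{lem}

\begin{proof}
The set $Z$ contains $0$ and is defined by $\dim G$ equations. Thus
$\dim Z\ge 2d-\dim G>d\ge\dim Y$. Now apply \eqref{ret}.
\end{proof}

\begin{thm}\label{conn}
If $G$ acts freely on $N\ne\emptyset$ and $n=d-\dim G$, then $N$ is
$(n-2)$-connected.
\end{thm}

\begin{proof}
Let $z\in Z\setminus Y$. By Theorem \ref{flow}, the closure of $G_\C z$ contains
a nonzero $v\in\mu^{-1}(0)$, and $v$ has trivial stabilizer in $G_\C$. Orbits in
the boundary of $G_\C z$ have dimension less than $\dim G$, so $v\in G_\C z$.
Hence $z$ has trivial stabilizer, and $d\mu_\C$ is surjective at $z$. This shows
that $Z\setminus Y$ is smooth of dimension $2d-\dim G=d+n$.

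Every component of $Z$ has dimension at least $d+n$, and $n\ge1$ by Theorem
\ref{red}. By Lemma \ref{half}, no component lies in $Y$. So $Z$ is a complete
intersection of pure dimension $d+n$, in which $Y$ has codimension at least
$n$. The cone $Z$ is contractible, and the assertion follows from Theorem
\ref{depth} and \eqref{ret}.
\end{proof}

If moreover $G$ is connected and $n\ge4$, the homotopy sequence of the bundle
$N\to N/G$ gives
\begin{equation}\label{pi}
\pi_1(N/G)=1,\qquad \pi_2(N/G)\cong\pi_1(G).
\end{equation}

\medskip
\noindent{\bf b. Fixed subspaces}
\medskip

\begin{prop}\label{key}
Suppose that $G$ is connected and acts freely on $N$. Then
\begin{equation}\label{ineq}
h(L)\le\rank L\quad\text{for every subgroup } L\subsetneq\Lambda .
\end{equation}
\end{prop}

\begin{proof}
Let $A\subset T$ be the common kernel of the characters in $L$. Then $A\ne1$,
$\dim A=\rho-\rank L$, and a character is trivial on $A$ exactly when it lies in
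$L$. Let $C$ be the centralizer of $A$ in $G$. The compact group $C/A$ acts on
the quaternionic subspace $V^A$, and
$$\dim_\HH V^A=\#\{i:w_i\in L\},\qquad \dim C/A=\rank L+\#(\Phi\cap L).$$

For $v\in V^A$, each $\mu_a(v)$ is fixed by $A$, so it lies in the Lie algebra
of $C$. It is also orthogonal to the Lie algebra of $A$. Hence $\mu|_{V^A}$ is
the moment map of $C/A$. If $h(L)>\rank L$, then Lemma \ref{nonempty}, applied
to $C/A$ and $V^A$, gives a point of $N$ fixed by $A$. This contradicts
freeness.
\end{proof}

\section{Proof of Theorem \ref{rank}}

In this section $G$ is connected, has rank $\rho\ge2$, and acts freely on
$N\ne\emptyset$. Fix a prime $p$. For a subspace $E$ of $\Lambda/p\Lambda$, write
$h(E)$ for the value of $h$ on the preimage of $E$ in $\Lambda$. By
\eqref{ineq}, $h(E)\le\rho$ for every proper subspace $E$.

\begin{lem}\label{step}
Let $E$ be a proper subspace of $\Lambda/p\Lambda$, and let $E'$ run over the
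subspaces that contain $E$ and have dimension $\dim E+1$.

\noindent{\rm(i)} Some $E'$ satisfies $h(E')\ge h(E)+1$.

\noindent{\rm(ii)} If $E$ has codimension two, then
\begin{equation}\label{avg}
\rho+n+p\,h(E)=\sum_{E'}h(E')\le(p+1)\rho .
\end{equation}
\end{lem}

\begin{proof}
A weight or root whose class is outside $E$ lies in exactly one $E'$. Therefore
$$h(\Lambda)-h(E)=\sum_{E'}\big(h(E')-h(E)\big).$$
The left side is at least $(\rho+n)-\rho>0$. So one of the integers on the right
is positive, which is (i). In codimension two the sum has $p+1$ terms and each
$E'$ is proper, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
Suppose that no root lies in $p\Lambda$. Then $h\ge0$ on the zero subspace of
$\Lambda/p\Lambda$. Applying Lemma \ref{step}(i) $\rho-2$ times, we reach a
subspace $E$ of codimension two with $h(E)\ge\rho-2$. By \eqref{avg},
$$n\le p\,(\rho-h(E))\le 2p .$$

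For a root $\alpha$, the coroot $\alpha^\vee$ is integral on $\Lambda$ and
$\langle\alpha,\alpha^\vee\rangle=2$. Hence $\alpha\notin3\Lambda$. Taking $p=3$
we get $n\le6$, that is, $\dim N/G\le23$.

Now suppose that a root $\alpha$ lies in $2\Lambda$. Then $\alpha$ pairs evenly
with every coroot, so it is a long root in a component of type $C_k$, where
$C_1=A_1$. The long roots of this component are Weyl conjugate. They are
therefore $\pm2e_1,\dots,\pm2e_k$ with $e_i\in\Lambda$, and
$\langle e_i,(2e_j)^\vee\rangle=\delta_{ij}$. It follows that
$\Lambda=\bigoplus_i\Z e_i\oplus\Lambda'$, where $\Lambda'$ is the common kernel
of the coroots $(2e_j)^\vee$. The roots of the other components lie in
$\Lambda'$, and their coroots vanish on the $e_i$. So the root datum splits, and
$Sp(k)$ is a direct factor of $G$. If $G$ has no such factor, we may thus take
$p=2$, and we get $n\le4$.
\end{proof}

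For the groups that appear in Theorem \ref{ex}, the bound can be made sharp.

\begin{prop}\label{sp1}
If $G=Sp(1)\times T^r$ with $r\ge1$, then $\dim N/G\le19$.
\end{prop}

\begin{proof}
We must exclude $n=6$, in which case $d=\rho+8$. Write elements of
$\Lambda=\Z\oplus\Z^r$ as $(j,x)$, so that the roots are $\pm(2,0)$. Call a
weight odd or even according to the parity of $j$. The Weyl reflection groups
the weights with $j\ne0$ and $x\ne0$ into pairs $(\pm j,x)$. If $(j,x)$ is an
even weight, then $(0,x)$ is a weight too.

Apply \eqref{ineq} to $0$, $\Z\oplus0$, $0\oplus\Z^r$ and $2\Z\oplus\Z^r$. We
find that no weight is zero, that at most three have $x=0$, that at most $r$ have
$j=0$, and that the number $f$ of odd weights is at least $6$.

Case (i): $r\ge3$. Take $p=2$. There is a pair of odd weights $(\pm j,x)$, and it
spans a line in $\Lambda/2\Lambda$ on which $h\ge0$. Lemma \ref{step}(i) enlarges
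this line to a subspace $E$ of codimension three with $h(E)\ge\rho-4$. A class
outside $E$ lies in three of the seven hyperplanes that contain $E$. Summing over
these hyperplanes gives $3(\rho+6)+4h(E)\le7\rho$, which is impossible.

Case (ii): $r=2$. Now $d=11$, and each plane in $\Lambda/2\Lambda$ contains at
most five weights. For each of the three nonzero classes $z\in\Z^2/2\Z^2$, let
$m_z$ be the number of even weights with $x\equiv0$ or $x\equiv z$. Two planes
through $(0,z)$ contain odd classes, and they give $f+2m_z\le10$. Summing over
$z$ and using $\sum m_z\ge11-f$, we get $f\le8$. So there are at least three even
weights, and one of them has $j\ne0$. Then $(j,x)$, $(0,x)$, $(-j,x)$ are three
weights congruent modulo $2$. Hence some $m_z\ge3$ and $f\le4$, a contradiction.

Case (iii): $r=1$. Now $d=10$. By \eqref{avg} with $p=3$ and $E=0$, no weight
lies in $3\Lambda$, and exactly two lie in $3\Z\oplus\Z$. These two have $x\ne0$.
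Those with $j\ne0$ come in pairs and at most one has $j=0$, so none has $j=0$.
Consequently all ten weights are odd. Each lies in $\Z\oplus2\Z$ or in
$\{j\equiv x \bmod 2\}$. By \eqref{ineq}, these two subgroups contain at most
four weights each, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
We first pass to a free action, as in \cite{DS1}. Let $H$ be an isotropy group of
$N$, and let $K$ be its normalizer in $G$ divided by $H$. A compact Lie group is
not conjugate to a proper closed subgroup of itself, so every point of
$N\cap V^H$ has isotropy group exactly $H$. Thus $K$ acts freely on $N\cap V^H$,
with quotient $S$. On $V^H$, each $\mu_a$ takes values in the $H$-invariant part
of the orthogonal complement of $\operatorname{Lie}H$, which is
$\operatorname{Lie}K$. So $\mu|_{V^H}$ is the moment map of $K$, and $S$ with its
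3-Sasakian structure is the quotient attached to $(K,V^H)$.

Replacing $K$ by its identity component replaces $S$ by a finite cover, which is
simply connected by \eqref{pi}. We may therefore assume that $G$ is connected and
acts freely on $N$. Since $n\ge7$, Theorem \ref{rank} shows that $G$ is trivial,
$U(1)$, $SO(3)$ or $Sp(1)$. The trivial group gives (a). Otherwise \eqref{ineq}
with $L=0$ says that no weight is zero. This excludes $SO(3)$.

Case (i): $G=U(1)$. Here $d=n+1$. By \eqref{ineq} with $L=p\Z$, each prime $p$
divides at most one weight. This is (b).

Case (ii): $G=Sp(1)$. Here $d=n+3$, $\Lambda=\Z$ and $\Phi=\{\pm2\}$. As no weight
is zero, $V$ is a sum of representations $\Sym^k\C^2$ with $k$ odd. Such a summand
has weights $1,3,\dots,k$. By \eqref{ineq} with $L=3\Z$, at most one weight is
divisible by $3$. So at most one summand has $k\ge3$, and that summand has
$k\le7$. This is (c).

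Conversely, in (b) and (c) the weights are nonzero and pairwise coprime. A
nontrivial element of $T$ then fixes at most one of the $d$ quaternionic lines, so
by \eqref{dep} it fixes no point of $N$. Every element of $G$ is conjugate into
$T$, so the action is free, and $N\ne\emptyset$ by Lemma \ref{nonempty}.

By \eqref{pi}, the universal cover has $b_2=1$ in (b) and $b_2=0$ in (a) and (c).
Passing to a finite quotient does not increase $b_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{alg}]
After conjugation in $Sp(2d,\C)$, a maximal compact subgroup $G$ of $G_\C$ acts
through $Sp(d)$. We apply Theorem \ref{leaves}. The Poisson bivector of the
connected complex manifold $X\setminus\{0\}$ is nondegenerate on the open stratum.
All strata have even dimension, so the others have codimension at least two. The
degeneracy locus is the zero set of the Pfaffian, so it is a divisor or empty. It
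must therefore be empty, and $X\setminus\{0\}$ is a single stratum.

Hence $N/G$ is a smooth quotient of dimension at least $27$. With $H$ and $K$ as
above, the inclusion $V^H\subset V$ induces a bijective morphism from the
punctured quotient attached to $(K,V^H)$ onto $X\setminus\{0\}$. Both varieties are
smooth, so it is an isomorphism. Theorem \ref{main} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{ex}}

In the character lattice $\Z^2$ of $T^2$, put
$$x_0=0,\qquad x_1=(1,0),\qquad x_2=(0,1),\qquad x_3=(-1,-1).$$
For a positive integer $q$ not divisible by $3$, put
$$y_1=(3,1),\qquad y_2=(3q+2,\,q+1).$$
Let $U=P_0\oplus P_1\oplus P_2\oplus P_3=\R^8$, where $T^2$ rotates the plane $P_a$
through the character $x_a$. The group $G=Sp(1)\times T^2$ acts on
$$V=(\HH\otimes_\R U)\oplus\HH\oplus\HH=\HH^{10}.$$
Here $Sp(1)$ acts only on the first summand, by left multiplication, and $T^2$ acts
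on the last two summands with weights $y_1$ and $y_2$. In the language of
\cite{DS2}, the quotient is a twofold modification of the minimal nilpotent orbit
of $\mathfrak{so}_8$. The circle quotients of that orbit were studied in \cite{BGP}.

The points $\pm x_1,\pm x_2,\pm x_3$ are the vertices of a convex hexagon. The
weights of $V$ in $\Lambda=\Z\oplus\Z^2$ are $(1,0)$ twice, $(1,u)$ for each vertex
$u$, and $(0,y_1)$, $(0,y_2)$. Let $\Delta$ be the set of vectors $\pm x_a\pm x_b$
with $0\le a<b\le3$, so that
$$\Delta=\pm\{(1,0),\,(0,1),\,(1,1),\,(1,-1),\,(2,1),\,(1,2)\}.$$
We use three evident properties of the $y_i$.

\smallskip
\noindent(P1) $y_1,y_2$ is a basis of $\Z^2$.

\noindent(P2) Neither $y_i$ is parallel to a vector of $\Delta$.

\noindent(P3) Neither $y_i$ lies in the index three subgroup
$B=\{(a,b): 3\mid a+b\}$.

\begin{lem}\label{free}
The group $G$ acts freely on $N$.
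\end{lem}

\begin{proof}
Suppose that $(s,t)\ne1$ fixes $v\in N$. After conjugation we may assume
$s\in U(1)\subset Sp(1)$. Let $J=\{i: t^{y_i}=1\}$. By (P1), $\#J=2$ only if $t=1$.

Case (i): $s\ne\pm1$. Let $\Sigma$ be the set of vertices $u$ with $t^u=s^{-1}$. The
weights that are trivial on $(s,t)$ are the $(1,u)$ with $u\in\Sigma$ and the
$(0,y_i)$ with $i\in J$. We show that they are linearly independent, which
contradicts \eqref{dep}.

This is clear if $\Sigma$ is empty. Otherwise $t\ne1$ and $\#J\le1$. Since
$s^2\ne1$, the set $\Sigma$ contains no opposite vertices, so $\#\Sigma\le3$. If $J$
is empty, we are done because no three vertices are collinear.

Let $J=\{i\}$. The difference of two distinct non-opposite vertices lies in $\Delta$,
so (P2) settles the case $\#\Sigma\le2$. If $\#\Sigma=3$, then $\Sigma$ consists of
three consecutive vertices or of three alternate ones. Their differences generate
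$\Z^2$ or $B$, respectively. Now $t$ is trivial on these differences and on $y_i$. By
(P3) this forces $t=1$, so this case does not occur.

Case (ii): $s=\pm1$. The component of $v$ in $\HH\otimes U$ is a quadruple
$f=(f_0,f_1,f_2,f_3)$ of vectors in the $s$-eigenspace $U_s$ of $t$. We have $f\ne0$
by \eqref{dep} and (P1). The moment map of $Sp(1)$ vanishes exactly when the $f_l$ are
orthogonal and of equal length (see \cite[\S1]{BGP}). Hence $\dim U_s\ge4$. It follows
that $t\ne1$: this is our assumption if $s=1$, and it holds for $s=-1$ because
$U_{-1}\neq0$. Thus $\#J\le1$.

Any two of $x_1,x_2,x_3$ generate $\Z^2$, so at most one of the numbers
$t^{x_1},t^{x_2},t^{x_3}$ equals $1$. Their product is $1$, so at most two of them equal
$-1$. Consequently $U_s=P_a\oplus P_b$ for some $0\le a<b\le3$, and $f$ is an
orthogonal basis of this space.

Up to a nonzero constant, the moment map of $\xi\in\mathfrak{so}(U_s)$ at $f$ is the
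self-dual part of the matrix $(\langle\xi f_l,f_m\rangle)$, for a suitable orientation
of $\R^4$. Let $R_a$ and $R_b$ generate the rotations of $P_a$ and $P_b$. One of
$R_a+R_b$ and $R_a-R_b$ is self-dual, and the other is anti-self-dual. So the moment map
of $T^2$ at $v$ is
$$(x_a\pm x_b)\otimes c+\sum_{i\in J}y_i\otimes c_i,$$
with $c,c_i\in\R^3$ and $c\ne0$. Since $\#J\le1$, this is nonzero by (P2), a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}]
We have $d=10$ and $\dim G=5$. By Lemmas \ref{nonempty} and \ref{free}, $S_q=N/G$ is a
compact 3-Sasakian manifold of dimension $19$. By \eqref{pi}, it is simply connected and
$\pi_2(S_q)=\Z^2$.

By Theorem \ref{conn}, $N$ is $3$-connected. The classifying map $S_q\to BG$ therefore
identifies $H^2(S_q;\Z)$ with $\Z^2$ and is injective on $H^4$. In particular
$\Sym^2H^2(S_q;\Q)$ embeds in $H^4(S_q;\Q)$.

The normal bundle of $N$ in $V$ is equivariantly $N\times(\R\oplus\g^{\oplus3})$, and the
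tangent bundle along the orbits is $N\times\g$. Hence
$$TS_q\oplus\R\oplus(N\times_G\g)^{\oplus4}\cong N\times_GV .$$
Let $e=(1,0)\in\Lambda$. In rational cohomology we obtain
$$p_1(S_q)=2\sum_{i=1}^{10}w_i^2-4(2e)^2
=2\big(2x_1^2+2x_2^2+2x_3^2+y_1^2+y_2^2\big).$$
So $\frac12p_1(S_q)$ lies in $\Sym^2H^2(S_q;\Q)$. Its determinant in an integral basis of
$H^2$ is a homeomorphism invariant, by Novikov's theorem on the topological invariance of
rational Pontryagin classes. By the Cauchy--Binet formula, this determinant is at least
$2\det(x_1,y_2)^2=2(q+1)^2$. It is unbounded in $q$, so the $S_q$ fall into infinitely many
homeomorphism types.
\end{proof}

\end{document}
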